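\documentclass{article}
\usepackage{natbib}
\usepackage{amsmath, amssymb, amsthm, dsfont, times}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bphi}{{\boldsymbol\phi}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\ind}{\mathds{1}}

\title{One Inequality Suffices to Characterize Admissible Control of False Discovery Proportions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goeman, Hemerik and Solari proved that every monotone procedure for bounding false discovery proportions is dominated by a closed testing procedure, and that a closed testing procedure is admissible exactly when its local tests are. We prove both statements from the definitions, under the original assumptions, in less than a page. Coherence and monotonicity are merged into a single inequality. Domination is one instance of this inequality, and closed testing satisfies it by a one-line count. The criterion for admissibility then follows because the local tests can be read back from the procedure.
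\end{abstract}

\section{Introduction}

The closure principle of \cite{Marcus1976} turns tests of intersection hypotheses into a multiple testing procedure. For the familywise error rate, nothing is lost by building every procedure in this way \citep{Sonnemann1988}. \cite{Genovese2006} and \cite{Goeman2011} used the same tests to bound the false discovery proportion (FDP) in all sets of hypotheses at once. \cite{Goeman2021}, abbreviated GHS below, then determined which FDP procedures are admissible. They studied monotone procedures, which are defined for families of hypotheses of every size, and found that the admissible ones are precisely the closures of admissible local tests.

Part of this theory has since been revisited. For a single family of hypotheses, \citet[Theorem 2.1]{Fischer2024} and \citet[Lemma 3.1]{Clerico2026} gave short proofs that closed testing dominates every coherent procedure. In that setting coherence can even be avoided, by using the optimal bound of \cite{Blanchard2020}; see \cite{Tran2026}, \cite{Perier2026} and \cite{Clerico2026}. \cite{Xu2025} obtained a comparable domination result for general expected losses. These arguments do not relate different families to each other, and they do not give the criterion for admissibility, which can fail within a single family. For that criterion we know of no proof other than the original. How much of the original argument is really needed? We show that one inequality is enough.

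\section{Overview of the argument} \label{sec overview}

We prove the two main results of GHS, their Theorems 1 and 3, which are Theorems \ref{thm dom} and \ref{thm adm} here. The argument uses two maps. Closed testing takes a suite of tests $\bphi$ to a procedure $\bd_\bphi$. In the other direction, a procedure $\bd$ gives a suite $\tau(\bd)$, which records for each family whether the procedure finds any signal in it. Both maps preserve order, and we show that
\[
\tau(\bd_\bphi) = \bphi \qquad \textrm{and} \qquad \bd \leq \bd_{\tau(\bd)}.
\]
The second relation is Theorem \ref{thm dom}. Together they match the maximal suites with the maximal procedures, which is Theorem \ref{thm adm}.

For comparison, the shortest proof of the two theorems that we can assemble from the literature needs the following steps.
\begin{enumerate}
\item Coherence is shown to be equivalent to two inequalities for disjoint unions (GHS, Lemma 3).
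\item These inequalities are chained to dominate the procedure on each family by closed testing, with local tests that depend on the family \citep[Lemma 3.1]{Clerico2026}. Monotonicity is then used to replace those tests by a common suite.
\item Closed testing is shown to satisfy each of the two inequalities, hence to be coherent by step 1, and separately to satisfy monotonicity (GHS, Lemmas 4 and 5).
\item A supposed improvement of $\bd_\bphi$ is replaced by a second closed testing procedure. On an event where this is strictly better, a data-dependent hypothesis is found on which the two suites disagree (GHS, proof of Theorem 3).
\end{enumerate}
We work throughout with inequality (\ref{eq one}) below, which restates the definitions. Step 1 is then unnecessary, step 2 becomes a substitution, and step 3 becomes a single count. Step 4 disappears as well: if $\bphi$ is admissible, any $\bd \geq \bd_\bphi$ has $\tau(\bd) = \bphi$, so it is bounded by the very procedure it was meant to improve.

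Several ingredients are borrowed. The map $\tau$ and the identity $\tau(\bd_\bphi)=\bphi$ occur in GHS, and our proof that the local tests must be admissible is theirs, phrased in terms of order. Bounding a procedure by each term of the closed testing minimum is the approach of \cite{Fischer2024} and \cite{Clerico2026}. The passage between maximal elements is a standard argument for Galois connections \citep[see][Chapter 7]{Davey2002}. None of these results is assumed. Sections \ref{sec setting}--\ref{sec monotone} contain the definitions, and Appendix \ref{app main} contains the proofs of both theorems.

\section{Simultaneous bounds for true discoveries} \label{sec setting}

We use the setting of GHS. The data have an unknown law $\PP$ in an arbitrary model $\Omega$, and there is a hypothesis $H_i \subseteq \Omega$ for each $i$ in a possibly infinite set $C \subseteq \mathbb{N}$. The letters $I,J,S,U,V,W$ denote finite subsets of $C$. We write $H_V = \bigcap_{i \in V} H_i$, with $H_\emptyset = \Omega$, and $I_0 = \{i \in I\colon \PP \in H_i\}$. The level $\alpha$ is fixed.

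A \emph{local procedure} on the family $I$ consists of random integers $0 \leq \bd^I(S) \leq |S|$, one for each $S \subseteq I$, with the \emph{true discovery guarantee}
\begin{equation} \label{eq guarantee}
\PP\big(\bd^I(S) \leq |S \setminus I_0| \textrm{\ for all $S \subseteq I$}\big) \geq 1-\alpha \qquad \textrm{for all $\PP \in \Omega$.}
\end{equation}
Equivalently, the numbers $1-\bd^I(S)/|S|$ are simultaneous upper confidence bounds for the FDP of the non-empty sets $S$.

Boldface indicates randomness. A relation between random variables means that it holds almost surely under every $\PP \in \Omega$, and collections of random variables are compared entry by entry. Each entrywise deduction below combines only finitely many relations, so null sets play no role. A test or procedure $\mathbf{x}$ is \emph{admissible} if every $\mathbf{y} \geq \mathbf{x}$ of the same kind satisfies $\mathbf{y} = \mathbf{x}$. This says that $\mathbf{x}$ has no uniform improvement in the sense of GHS.

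\section{Closed testing in one step} \label{sec CT}

A \emph{test} of $H_V$ is a random $\bphi_V \in \{0,1\}$ with $\PP(\bphi_V=1) \leq \alpha$ for all $\PP \in H_V$. A \emph{suite} $\bphi$ contains one such \emph{local test} for every $V$, with $\bphi_\emptyset = 0$.\footnote{When introducing suites, GHS also ask that $\bphi_U=\bphi_V$ if $H_U=H_V$. The suite in their Theorem 1 need not have this property, so, like their proofs, we do not impose it. Theorem \ref{thm adm} covers all suites, including those that have it.} The tests in a suite can be replaced one at a time. Therefore a suite is admissible exactly when all its tests $\bphi_V$, $V \neq \emptyset$, are admissible, which is how GHS define the term.

The \emph{closed testing procedure} $\bd_\bphi = (\bd_\bphi^I)_I$ is given by the formula of \cite{Genovese2006},
\begin{equation} \label{eq CT}
\bd_\bphi^I(S) = \min\{|S \setminus W|\colon W \subseteq I,\ \bphi_W = 0\}.
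\end{equation}
The set $W=\emptyset$ always takes part in this minimum. Further rejections only remove terms, so $\bphi \leq \bpsi$ implies $\bd_\bphi \leq \bd_\bpsi$.

GHS, following \cite{Goeman2011}, instead minimize $|S \setminus U|$ over the sets $U \subseteq S$ that lie in some $W \subseteq I$ with $\bphi_W=0$. For a given $W$ the best choice is $U = S \cap W$, so the result is (\ref{eq CT}), as \cite{Hemerik2019} observed.

\section{Coherence and monotonicity are one inequality} \label{sec monotone}

Let $\bd = (\bd^I)_I$ contain a local procedure for every finite $I \subseteq C$. GHS define the \emph{interpolation} of $\bd^I$, at $V \subseteq I$, by
\[
\bar{\bd}^I(V) = \max_{S \subseteq I} \big\{ \bd^I(S) - |S \setminus V| + \bd^I(V \setminus S) \big\}.
\]
They call $\bd$ a \emph{monotone procedure} if it satisfies
\begin{enumerate}
\item \emph{coherence}: $\bar{\bd}^I(V) = \bd^I(V)$ whenever $V \subseteq I$;
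\item \emph{monotonicity}: $\bd^I(V) \leq \bd^J(V)$ whenever $V \subseteq J \subseteq I$.
\end{enumerate}

Together these give $\bar{\bd}^I(V) \leq \bd^J(V)$ whenever $V \subseteq J \subseteq I$. Conversely, this inequality gives monotonicity and, with $J=I$, coherence, because the term $S=V$ shows that always $\bd^I(V) \leq \bar{\bd}^I(V)$. Hence $\bd$ is a monotone procedure if and only if
\begin{equation} \label{eq one}
\bd^I(S) + \bd^I(V \setminus S) \ \leq\ \bd^J(V) + |S \setminus V| \qquad \textrm{for all $S \subseteq I$ and $V \subseteq J \subseteq I$.}
\end{equation}

We define the \emph{global tests} $\tau(\bd)$ of a monotone procedure by
\[
\tau(\bd)_V = \ind\{\bd^V(V) > 0\}.
\]
Clearly $\bd \leq \bd'$ implies $\tau(\bd) \leq \tau(\bd')$. Our only lemma says that closed testing satisfies (\ref{eq guarantee}) and (\ref{eq one}), and that $\tau$ undoes it.

\begin{lemma} \label{lem CT}
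For every suite $\bphi$, the procedure $\bd_\bphi$ is monotone and $\tau(\bd_\bphi) = \bphi$.
\end{lemma}

\section{Closed testing dominates every procedure} \label{sec dom}

The first main result comes from taking $J=V$ in (\ref{eq one}). With Lemma \ref{lem CT}, it identifies $\bd_\bphi$ as the largest monotone procedure whose global tests are $\bphi$.

\begin{theorem}[GHS, Theorem 1] \label{thm dom}
If $\bd$ is a monotone procedure, then $\tau(\bd)$ is a suite and $\bd \leq \bd_{\tau(\bd)}$.
\end{theorem}

For each term of the minimum (\ref{eq CT}), the proof uses one instance of coherence and one of monotonicity. Appendix \ref{app example} shows that neither assumption can be omitted, even if we allow any suite in place of $\tau(\bd)$.

GHS also apply their theorem to an arbitrary procedure on one family, by interpolating until it is coherent and then embedding it in a monotone procedure. For this case a direct proof is already known \citep[Proposition 4.1]{Clerico2026}, and we do not improve on it. We reproduce it in Appendix \ref{app local}, so that this part of the original claim is covered too.

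\begin{prop} \label{prop dom}
Let $\bd^I$ be any local procedure, and take $C=I$. Then
\[
\sigma(\bd^I)_V = \ind\{\bd^I(S) > |S \setminus V| \textrm{\ for some $S \subseteq I$}\}
\]
defines a suite, and $\bd^I \leq \bd^I_{\sigma(\bd^I)}$.
\end{prop}

\section{Admissibility passes between tests and procedures} \label{sec adm}

The second main result requires no further counting and no further probability. It follows from Lemma \ref{lem CT}, Theorem \ref{thm dom}, and the fact that both maps preserve order.

\begin{theorem}[GHS, Theorem 3] \label{thm adm}
A suite $\bphi$ is admissible exactly when the monotone procedure $\bd_\bphi$ is. Every admissible monotone procedure arises in this way.
\end{theorem}

The argument also shows what changes within a single family. From $\bd_\bphi^I$ alone we recover only the effective local tests $\min\{\bphi_W\colon V \subseteq W \subseteq I\}$. These give the same bounds on $I$ as $\bphi$ does, and they form an \emph{increasing} suite, meaning one in which rejection of $V$ entails rejection of all its supersets. Restricted to such suites, the proof of Theorem \ref{thm adm} gives the following by-product.

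\begin{prop} \label{prop adm}
Take $C=I$ and let $\bphi$ be an increasing suite. Then $\bd_\bphi^I$ is an admissible local procedure exactly when $\bphi$ is maximal among increasing suites.
\end{prop}

\section{Discussion}

The characterization of GHS rests on inequality (\ref{eq one}), used in two ways. Closed testing satisfies it, and anything that satisfies it lies below closed testing. Probability enters only in passing between the level of the tests and the guarantee (\ref{eq guarantee}).

Two things are not claimed. First, a coherent procedure need not be equal to a closed testing procedure, contrary to Corollary 1 of GHS; see \citet[Remark 1]{Fischer2024} and \cite{Tran2026}. Our proofs make no use of that corollary. Second, Theorem \ref{thm adm} neither assumes nor implies that admissible tests exist. As GHS discuss, this depends on the model, and the theorem holds in either case.

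\appendix
\setcounter{lemma}{0}
\setcounter{theorem}{0}

\section{Proofs of the lemma and the theorems} \label{app main}

\begin{lemma}
For every suite $\bphi$, the procedure $\bd_\bphi$ is monotone and $\tau(\bd_\bphi) = \bphi$.
\end{lemma}

\begin{proof}
Since $\PP \in H_{I_0}$, we have $\bphi_{I_0}=0$ with probability at least $1-\alpha$. In that case $W=I_0$ takes part in (\ref{eq CT}) for every $S$, which gives (\ref{eq guarantee}).

For (\ref{eq one}), fix an outcome and let $W \subseteq J$ attain the minimum $\bd_\bphi^J(V) = |V \setminus W|$. As $W \subseteq I$ and $\bphi_W=0$,
\[
\bd_\bphi^I(S) + \bd_\bphi^I(V \setminus S) \leq |S \setminus W| + |(V \setminus S) \setminus W| = |(S \cup V) \setminus W| \leq |V \setminus W| + |S \setminus V|.
\]

Finally, the only $W \subseteq V$ with $|V \setminus W|=0$ is $V$ itself. So $\bd_\bphi^V(V)=0$ exactly when $\bphi_V=0$.
\end{proof}

\begin{theorem}
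If $\bd$ is a monotone procedure, then $\tau(\bd)$ is a suite and $\bd \leq \bd_{\tau(\bd)}$.
\end{theorem}

\begin{proof}
If $\PP \in H_V$, then (\ref{eq guarantee}) for the family $V$ gives $\PP(\bd^V(V)>0) \leq \alpha$. Also $\bd^\emptyset(\emptyset)=0$, so $\tau(\bd)$ is a suite. If $S, V \subseteq I$ and $\tau(\bd)_V=0$, then (\ref{eq one}) with $J=V$ gives $\bd^I(S) \leq |S \setminus V|$, since $\bd^I(V \setminus S) \geq 0$. Now minimize over such $V$.
\end{proof}

\begin{theorem}
A suite $\bphi$ is admissible exactly when the monotone procedure $\bd_\bphi$ is. Every admissible monotone procedure arises in this way.
\end{theorem}

\begin{proof}
Let $\bphi$ be admissible and let $\bd \geq \bd_\bphi$ be monotone. The suite $\tau(\bd)$ is at least $\tau(\bd_\bphi) = \bphi$, so it equals $\bphi$. Theorem \ref{thm dom} gives $\bd \leq \bd_\bphi$, so $\bd = \bd_\bphi$.

Let $\bd_\bphi$ be admissible and let $\bpsi \geq \bphi$ be a suite. The monotone procedure $\bd_\bpsi$ is at least $\bd_\bphi$, so it equals $\bd_\bphi$. Applying $\tau$ gives $\bpsi = \bphi$.

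Finally, an admissible $\bd$ must equal the monotone procedure $\bd_{\tau(\bd)} \geq \bd$.
\end{proof}

\section{Proofs for a single family} \label{app local}

\begin{proof}[Proof of Proposition \ref{prop dom}]
If $\PP \in H_V$, then $|S \setminus I_0| \leq |S \setminus V|$ for all $S$, so $\sigma(\bd^I)_V=1$ has probability at most $\alpha$ by (\ref{eq guarantee}). Also $\sigma(\bd^I)_\emptyset=0$, because $\bd^I(S) \leq |S|$. If $\sigma(\bd^I)_V=0$, then $\bd^I(S) \leq |S \setminus V|$ by definition. Minimize over such $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop adm}]
The map $\sigma$ preserves order, and its values are increasing suites because $|S \setminus V|$ decreases as $V$ grows. Moreover, $\sigma(\bd_\bpsi^I) = \bpsi$ for every increasing suite $\bpsi$. Indeed, if $\bpsi_V=0$, then $\bd_\bpsi^I(S) \leq |S \setminus V|$ for all $S$. If $\bpsi_V=1$, then all supersets of $V$ are rejected, so $\bd_\bpsi^I(V) > 0 = |V \setminus V|$. The proof of Theorem \ref{thm adm} now applies to increasing suites and local procedures, with $\sigma$ in place of $\tau$ and Proposition \ref{prop dom} in place of Theorem \ref{thm dom}.
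\end{proof}

\section{Coherence and monotonicity are both needed} \label{app example}

Let $C=\{1,2\}$ and $H_1=H_2=\Omega=\{\PP\}$, and take events $A,B$ with $\PP(A)=\PP(B)=\alpha<\PP(A \cup B)$. Put $\bd^{\{1\}}(\{1\}) = \ind_A$, $\bd^{\{2\}}(\{2\})=0$ and $\bd^C(C) = 2 \cdot \ind_B$. If we set $\bd^C(\{1\}) = \bd^C(\{2\}) = \ind_B$, then $\bd$ is coherent. If we set these two bounds to zero instead, then $\bd$ satisfies monotonicity. In both cases (\ref{eq guarantee}) holds for every family.

Suppose that $\bd \leq \bd_\bphi$ for some suite $\bphi$. The family $\{1\}$ forces $\bphi_{\{1\}}=1$ on $A$. The family $C$ forces $\bphi_{\{1\}}=1$ on $B$, since $\bd_\bphi^C(C) \leq 1$ whenever $\bphi_{\{1\}}=0$. Then $\bphi_{\{1\}}$ exceeds level $\alpha$, a contradiction. Thus, although Proposition \ref{prop dom} applies to each family separately, no single suite serves all of them.

\end{document}
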